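\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\Ci}{\mathbb C_\infty}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
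\newcommand{\cY}{\mathcal Y}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\vt}{\vartheta}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\PV}{Picard--Vessiot}
\numberwithin{equation}{section}
\title{Inverse problem in the Galois theory of $t$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a connected reductive group over $\Fq(t)$, or more generally an extension of such a group by a split unipotent group. We prove that $G$ is the Galois group of a $t$-motive over $\overline{\Fq(\theta)}$ if and only if its rational character group is a cyclic Galois module. In particular, every connected semisimple group occurs, which answers the analogue for $t$-motives of Serre's question on exceptional motivic Galois groups. We also prove that every connected linear algebraic group over $\Fq$ is the Galois group of a Frobenius difference equation over $\Fq(s,t)$. Maier had proved this for simply connected semisimple groups after an extension of $\Fq$. The proofs adapt Feng's rigidity argument for difference-invariant lines to the Frobenius operator.
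\end{abstract}
\maketitle

\section{Introduction}
Papanikolas \cite{Pap} attached to every $t$-motive over $\overline{\Fq(\theta)}$ a linear algebraic group over $\Fq(t)$, and proved that its dimension is the transcendence degree of the periods. This group is both a motivic Galois group and the \PV{} group of a Frobenius difference equation. The question of which groups arise therefore has two models in characteristic zero. We recall them before turning to what is known for $t$-motives.

\subsection{Two inverse problems in characteristic zero}
Serre \cite[8.8]{Serre} asked whether an exceptional group such as $G_2$ or $E_8$ can be the Galois group of a motive over a number field. Dettweiler and Reiter \cite{DR} and Yun \cite{Yun} used rigid local systems to answer versions of this question.

For the shift $x\mapsto x+1$ on $C(x)$, with $C$ algebraically closed of characteristic zero, van der Put and Singer \cite{PS} conjectured that the difference Galois groups are the groups with cyclic component group. Feng \cite{Feng} has recently proved this. He builds a coefficient matrix with controlled singularities and a prescribed expansion at infinity. A comparison of valuations then shows that all difference-invariant lines are constant, and this excludes every proper subgroup.

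\subsection{The inverse problem for $t$-motives}
Galois groups of $t$-motives have mostly been computed for families that come from transcendence theory. These include Carlitz logarithms \cite{Pap}, Drinfeld modules \cite{Pink,CP}, $t$-motives with complex multiplication \cite{BCPW}, and prolongations \cite{MN}. Hartl and Juschka \cite{HJ} identify the Galois group of a mixed uniformizable $t$-motive over $\Ci$ with its Hodge--Pink group. They also describe the Hodge--Pink structures that come from such motives. A motive obtained in this way need not be defined over $\overline{\Fq(\theta)}$.

The closest earlier work is that of Maier \cite{Maier}, who raised the inverse problem for the field $\Fq(s,t)$ with the endomorphism $\phi_q\colon s\mapsto s^q$, $t\mapsto t$. She proved that a simply connected semisimple group defined over $\Fq$ is a difference Galois group over $(\mathbb F_{q^i}(s,t),\phi_{q^i})$ for some $i$. From this she obtained rigid analytically trivial \emph{pre}-$t$-motives with these groups. A pre-$t$-motive may have arbitrary singularities, whereas a $t$-motive has at most one finite singularity, at a prescribed point. We are not aware of an earlier realization of $F_4$, $E_6$, $E_7$ or $E_8$ by a $t$-motive over $\overline{\Fq(\theta)}$.

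\subsection{Main results and conventions}
Let $q$ be a power of a prime $p$. Put $Q=\Fq(t)$ and $k=\Fq(\theta)$. Let $\Ci$ be the completion of an algebraic closure of $\Fq((1/\theta))$, and let $K$ be the algebraic closure of $k$ in $\Ci$. A \emph{$t$-motive} is an object of the Tannakian category of \cite[\S3.4]{Pap}. It is thus defined over $K$ and rigid analytically trivial. Lemma~\ref{lattice} describes these objects by matrices.

For an algebraic group $G$ over $Q$, put $X^*(G)=\Hom(G_{Q^{\rm sep}},\Gm)$. We call $G$ \emph{monogenic} if $X^*(G)\otimes\QQ$ is generated by one element as a module over $\QQ[\Gal(Q^{\rm sep}/Q)]$. We say that $G$ has \emph{split radical} if it is an extension of a connected reductive group by a split unipotent group, that is, by a successive extension of copies of $\Ga$.

\begin{theorem}\label{main}
Let $G$ be a linear algebraic group over $Q$.
\begin{enumerate}
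\item[\textup{(i)}] If $G$ is the Galois group of a $t$-motive, then $G$ is smooth, connected and monogenic.
\item[\textup{(ii)}] If $G$ has split radical and is monogenic, then $G$ is the Galois group of a $t$-motive.
\end{enumerate}
\end{theorem}

Smoothness and connectedness in (i) are due to Papanikolas. Connected reductive groups have split radical, and so do smooth connected groups defined over the perfect field $\Fq$. In the second case Frobenius acts on the characters with finite order. We thus obtain a complete answer for both classes.

\begin{corollary}
A connected reductive group over $Q$ is the Galois group of a $t$-motive if and only if it is monogenic. Every connected semisimple group over $Q$ occurs, in every characteristic. If $G$ is a smooth connected linear algebraic group over $\Fq$, then $G_Q$ occurs if and only if Frobenius has no repeated eigenvalue on $X^*(G_Q)\otimes\QQ$.
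\end{corollary}

When more singularities are allowed, the condition on characters disappears.

\begin{theorem}\label{second}
Let $G\subseteq\GL_r$ be a smooth connected closed subgroup defined over $\Fq$. There is $A\in G(\Fq(s,t))$ such that $Y=A\phi_q(Y)$ has a \PV{} ring over $\Fq(s,t)$ with Galois group scheme $G_Q$.
\end{theorem}

Compared with \cite{Maier}, the group need not be semisimple or simply connected, and $\Fq$ is not enlarged. Two cases are not settled here. We do not treat disconnected groups over $\Fq(s,t)$, and we do not classify the Galois groups of $t$-motives whose radical is not split. Section~\ref{wound} shows that Theorem~\ref{main}(ii) is false without a hypothesis on the radical.

\subsection{Contributions}
The starting point is Feng's proof of rigidity \cite[Theorem 2.5]{Feng}. One takes a primitive polynomial generator of an invariant line and controls its multiplier by the finite singularities and the degree at infinity. We also take from \cite[Lemma 3.3 and \S5]{Feng} the use of a parameter of large degree and of tangent vectors spanning a Lie algebra.

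For the Frobenius operator we do not show that invariant lines are constant. We obtain a bound for a pole order, and this bound does not depend on the order of the singularity at the prescribed point. The new step is to apply the bound to the top exterior power of the Lie algebra of the unknown Galois group, and then to differentiate with respect to an inseparable parameter (Theorem~\ref{rigidity}). The resulting condition is linear and involves only finitely many representations. One choice of parameters therefore handles all subgroups at once.

Derivations have been used in the theory of Drinfeld modules by Gekeler \cite{Gek} and Denis \cite{Denis}, among others. The choice of a good fibre close to a special one recalls the method of Maulik and Poonen \cite{MP}. Lemma~\ref{rankone} is a variant of the classical construction of shtuka functions; compare \cite{Thakur,BCPW}.

\subsection{Organization}
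Section~\ref{secrig} recalls the Galois theory, proves the rigidity theorem, and gives a Lie algebra criterion for a subgroup to be large. Section~\ref{seccon} shows how to enlarge a Galois group, treats tori, and proves Theorem~\ref{main}. Section~\ref{secex} contains examples and counterexamples. In Section~\ref{secrat} we change the construction for tori and deduce Theorem~\ref{second}.

\section{Rigidity of invariant lines}\label{secrig}
The Lie algebra of a Galois group determines an invariant line in an exterior power of $\gl_r$. In this section we bound the poles of this line and of a derivative along it.

\subsection{Galois groups and finite singularities}
Let $\TT$ be the ring of power series in $t$ over $\Ci$ that converge for $|t|\le1$, with its Gauss norm $\|\cdot\|$. Let $\LL$ be its fraction field. The twist $f\mapsto f^{(j)}$ raises coefficients to the power $q^j$ and fixes $t$. The elements of $\LL$ with $f^{(1)}=f$ are those of $Q$. We consider systems
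\begin{equation}\label{system}
 Y=AY^{(1)},\qquad A\in\GL_r(K(t)).
\end{equation}
A \emph{fundamental matrix} is a solution $\Psi\in\GL_r(\LL)$. The gauge transformation by $B\in\GL_r(K(t))$ replaces $(A,\Psi)$ by $(BA(B^{(1)})^{-1},B\Psi)$. Up to gauge transformation, the systems with a fundamental matrix are the rigid analytically trivial pre-$t$-motives. The matrix called $\Phi$ in \cite{Pap} is $A^{(-1)}$, so the distinguished point $\theta$ moves to $\theta^q$. We put
\[
 \vt=\theta^q,\qquad z=t-\vt .
\]
Since $\vt$ is transcendental over $\Fq$, the points $\vt^{q^j}$, $j\in\Z$, are distinct, and
\begin{equation}\label{unit}
 \ord_\vt f=0\qquad\text{for all }f\in\Fb(t)^*.
\end{equation}

\begin{theorem}[Papanikolas]\label{pap}
Let $\Psi$ be a fundamental matrix of \eqref{system}, and let $Z_\Psi$ be its Zariski closure in $\GL_r$ over $K(t)$. There is a smooth connected closed $Q$-subgroup $\Gamma_\Psi\subseteq\GL_r$ such that $Z_\Psi$ is a torsor under right multiplication by $(\Gamma_\Psi)_{K(t)}$. The Tannakian category generated by the pre-$t$-motive is equivalent to the category of representations of $\Gamma_\Psi$ over $Q$.
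\end{theorem}

See \cite[Theorems 4.2.11, 4.3.1 and 4.5.10]{Pap} and \cite[\S2.3]{CP}. The group $\Gamma_\Psi$ is the \emph{Galois group}. The torsor property has the following consequences. We have $\Gamma_{B\Psi}=\Gamma_\Psi$. If $\Psi\in H(\LL)$ for a smooth closed $Q$-subgroup $H$, then $\Gamma_\Psi\subseteq H$, with equality if and only if $\Psi$ is Zariski dense in $H_{K(t)}$. In this situation $\Gamma_{\rho(\Psi)}=\rho(\Gamma_\Psi)$ for every homomorphism $\rho$ from $H$ to a linear algebraic group over $Q$. Finally, a right $\Gamma_\Psi$-invariant morphism on $Z_\Psi$ is constant, with a $K(t)$-rational value.

The order of a vector or a matrix at a point is the least order of its entries.

\begin{definition}
For $A\in\GL_r(K(t))$, let $\cP(A)\subset K$ be the set of finite poles of $A$ and $A^{-1}$. We call $A$ \emph{nonresonant} if $\vt^{q^j}\notin\cP(A)$ for all integers $j\ne0$. Put
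\[
 \delta_\zeta(A)=-\ord_\zeta A-\ord_\zeta A^{-1}\ge0,\qquad
 \delta(A)=\sum_{\zeta\in\mathbb P^1(K),\ \zeta\ne\vt}\delta_\zeta(A).
\]
\end{definition}

The sum is finite. It includes $\zeta=\infty$ and omits $\zeta=\vt$. We use the notation $\delta_\vt$ also for matrices in $\GL_r(\Ci((z)))$. The operators induced by $\Ad(A)^{\pm1}$ on $\bigwedge^d\gl_r$ have order at least $-d\,\delta_\zeta(A)$ at $\zeta$.

A $K[t]$-lattice $\Lambda\subset K(t)^r$ is called \emph{stable} if $A\Lambda^{(1)}[1/z]=\Lambda[1/z]$. A stable lattice exists if and only if some gauge transform $A'$ of $A$ satisfies $\cP(A')\subseteq\{\vt\}$. The next lemma is essentially known; compare \cite{Taelman}.

\begin{lemma}[Matrix description of $t$-motives]\label{lattice}
A system with a fundamental matrix defines a $t$-motive if and only if it has a stable lattice. If $A\in H(K(t))$ defines a $t$-motive and has a fundamental matrix in $H(\LL)$, then $\rho(A)$ defines a $t$-motive for every representation $\rho$ of the $Q$-group $H$.
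\end{lemma}
\begin{proof}
The category of $t$-motives is generated by the rigid analytically trivial Anderson $t$-motives. These are $K[t,\sigma]$-modules $M$, free of finite rank over $K[t]$ and over $K[\sigma]$, with $(t-\theta)^nM\subseteq\sigma M$ for large $n$. They have stable lattices by definition. The existence of a stable lattice passes to sums, tensor products, duals and subquotients. Hence every $t$-motive has one.

Conversely, suppose that $\cP(A)\subseteq\{\vt\}$. For large $m$, the matrix $\Phi=(t-\theta)^mA^{(-1)}$ is polynomial and $\Phi^{-1}$ vanishes at infinity. Let $\sigma$ act on the module $M$ of row vectors over $K[t]$ by $\sigma(a)=a^{(-1)}\Phi$. If $a\ne0$ and $b$ is the polynomial part of $a\Phi^{-1}$, then
\[
 a=\sigma(b^{(1)})+c,\qquad \deg b<\deg a,\quad \deg c<\deg\Phi .
\]
So $M$ is finitely generated over the principal ideal ring $K[\sigma]$. Its $K[\sigma]$-torsion is finite dimensional over $K$ and stable under $t$, hence zero. Therefore $M$ is free over $K[\sigma]$. As $\det\Phi$ is a constant times a power of $t-\theta$, the module $M$ is an Anderson $t$-motive. Its pre-$t$-motive is the given one tensored with the $m$th power of the Carlitz motive. It is thus rigid analytically trivial \cite[\S3.4]{Pap}, and the given system is a $t$-motive.

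For the last assertion, $\rho$ is a subquotient of a sum of tensor products of the defining representation and its dual. Hence $\rho(A)$ has a stable lattice.
\end{proof}

\begin{lemma}[An integral point of the torsor]\label{integral}
If $A$ is nonresonant and $\Psi$ is a fundamental matrix, then $Z_\Psi$ has a point in $\GL_r(K[[z]])$.
\end{lemma}
\begin{proof}
Write $Z=Z_\Psi$, and call $\zeta\in K$ good if $Z$ has a point in $\GL_r(K[[t-\zeta]])$. The smooth scheme $Z$ has a point over a finite separable extension of $K(t)$. This extension is unramified, and the point is integral, at all but finitely many places. So almost all $\zeta$ are good.

The equation $\Psi=A\Psi^{(1)}$ gives $Z=AZ^{(1)}$. Twisting extends to an isomorphism $K((t-\zeta))\to K((t-\zeta^q))$, and $P\mapsto AP^{(1)}$ is a bijection between the points of $Z$ over these two fields. If $\zeta^q\notin\cP(A)$, it follows that $\zeta$ is good if and only if $\zeta^q$ is good. Since $\vt^{q^j}$ is good for large $j$, nonresonance shows that $\vt$ is good.
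\end{proof}

\subsection{The rigidity theorem}
Let $\MM\subset\LL$ be the fraction field of the ring of series that converge for $|t|\le|\vt|$. It is stable under $f\mapsto f^{(1)}$. Laurent expansion at $\vt$ embeds it in $\Ci((z))$, and we identify a function with its expansion.

\begin{theorem}[Rigidity of the Lie algebra]\label{rigidity}
Let $A$ be nonresonant, with a fundamental matrix $\Psi\in\GL_r(\MM)$. Put $\fh=\Lie\Gamma_\Psi$ and $d=\dim\fh$. Let $w\in\bigwedge^d\gl_r(Q)$ be a generator of $\bigwedge^d\fh$. Then
\begin{equation}\label{bound1}
 \ord_\vt\bigl(\Ad(\Psi)w\bigr)\ge-d\,\delta(A).
\end{equation}
Suppose also that $\Psi\in\GL_r(F((z)))$ for a subfield $F\subset\Ci$ containing $\vt$. Let $\partial$ be a derivation of $F$ with $\partial\vt=0$, acting on the coefficients of Laurent series. Then
\begin{equation}\label{bound2}
 \ord_\vt\bigl((\partial\Psi\cdot\Psi^{-1})\wedge\Ad(\Psi)w\bigr)\ge-d\,\delta(A).
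\end{equation}
\end{theorem}
\begin{proof}
Put $\Gamma=\Gamma_\Psi$. We first note that $\Psi^{(1)}\in\GL_r(\Ci[[z]])$. The matrices $\Psi^{\pm1}$ have finitely many poles in the disc $|t|\le|\vt|$. So for large $j$ they are regular at $\vt^{q^{-j}}$, and $\Psi^{(j)}$ is regular and invertible at $\vt$. By nonresonance, the same holds for $A^{(i)}$ when $i\ge1$. The claim follows from
\[
 \Psi^{(1)}=A^{(1)}\cdots A^{(j-1)}\Psi^{(j)}.
\]

The line $Qw$ is $\Gamma$-stable, so the line spanned by $\Ad(\Psi)w$ is defined over $K(t)$. Write
\[
 \Ad(\Psi)w=fv,\qquad f\in\MM^*,
\]
where the coordinates of $v$ are polynomials in $K[t]$ without a common zero. Twisting this relation and using $\Psi=A\Psi^{(1)}$, we get
\begin{equation}\label{line}
 v=c\,\Ad(A)v^{(1)},\qquad c=f^{(1)}/f\in K(t)^*.
\end{equation}
At every finite point both $v$ and $v^{(1)}$ have order zero. At infinity they have the same order, because twisting preserves degrees. From $c\,v^{(1)}=\Ad(A)^{-1}v$ we therefore obtain
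\[
 \ord_\zeta c\ge-d\,\delta_\zeta(A)\qquad(\zeta\in\mathbb P^1(K)).
\]
Next, $f^{(1)}v^{(1)}=\Ad(\Psi^{(1)})w$ has order zero at $\vt$, by \eqref{unit} and the first paragraph. Hence $\ord_\vt f^{(1)}=0$. The divisor of $c$ has degree zero, so
\[
 \ord_\vt\bigl(\Ad(\Psi)w\bigr)=\ord_\vt f=-\ord_\vt c=\sum_{\zeta\ne\vt}\ord_\zeta c\ge-d\,\delta(A).
\]
This is \eqref{bound1}.

Now let $x$ be the image of $\Psi$ in $(\GL_r/\Gamma)(F((z)))$. Here $F[[z]]$ is a $Q$-algebra through $t=\vt+z$. All points of $Z_\Psi$ have the same image in $\GL_r/\Gamma$. By Lemma~\ref{integral}, the point $x$ therefore extends to $\Ci[[z]]$. This extension factors through an affine open subset of $\GL_r/\Gamma$. Since $F((z))\cap\Ci[[z]]=F[[z]]$, we get $x\in(\GL_r/\Gamma)(F[[z]])$.

The map $\GL_r\to\GL_r/\Gamma$ is smooth and surjective, because $\Gamma$ is smooth. Hence $x$ lifts to some $P\in\GL_r(F'[[z]])$, where $F'/F$ is finite and separable. Thus
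\[
 \Psi=P\eta,\qquad\eta\in\Gamma(F'((z))).
\]
The derivation extends to $F'$, and its action on $F'((z))$ is $Q$-linear. Therefore $\partial\eta\cdot\eta^{-1}\in\fh\otimes_QF'((z))$. In the identity
\[
 \partial\Psi\cdot\Psi^{-1}=\partial P\cdot P^{-1}+\Ad(P)(\partial\eta\cdot\eta^{-1}),
\]
the last term lies in $\Ad(P)(\fh\otimes F'((z)))=\Ad(\Psi)(\fh\otimes F'((z)))$. Its exterior product with $\Ad(\Psi)w$ is zero. The term $\partial P\cdot P^{-1}$ has no pole, so \eqref{bound2} follows from \eqref{bound1}.
\end{proof}

\begin{remark}[Uniformity]
The number $\delta(A)$ does not change when $A$ is multiplied by a matrix that is regular and invertible on $\mathbb P^1\setminus\{\vt\}$. We can thus create a pole of arbitrarily high order at $\vt$ without weakening \eqref{bound2}.
\end{remark}

\subsection{A Lie algebra criterion}
In characteristic $p$ a Lie algebra does not determine a subgroup, but the following statement is enough for us.

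\begin{lemma}[Unipotent directions]\label{lie}
Let $H\subseteq G$ be smooth connected linear algebraic groups over an algebraically closed field. Suppose that $\Lie H$ contains $\Lie V$ whenever $V$ is the unipotent radical of a Borel subgroup of $G$. Then $H$ contains all these groups $V$.
\end{lemma}
\begin{proof}
Let $\mathsf B$ be a Borel subgroup with unipotent radical $V$. Let $V^-$ be the unipotent radical of a Borel subgroup that is opposite to $\mathsf B$ modulo the unipotent radical of $G$. Then $\Lie G=\Lie\mathsf B+\Lie V^-$, so the orbit map $H\to G/\mathsf B$ is smooth. This holds for every $\mathsf B$. All $H$-orbits in the flag variety are therefore open, and there is only one.

Consequently $H\cap\mathsf B$ is smooth and parabolic in $H$, hence connected. It is solvable, so $H\cap\mathsf B=T_1\ltimes V_1$, with $T_1$ a torus and $V_1\subseteq V$ smooth and connected. The map $H\cap\mathsf B\to\mathsf B/V$ is trivial on $V_1$ and is a closed immersion on $T_1$. The kernel of its differential is thus $\Lie V_1$. This kernel contains $\Lie V$, because $\Lie(H\cap\mathsf B)=\Lie H\cap\Lie\mathsf B$. Hence $V_1=V$.
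\end{proof}

\section{Construction of realizing systems}\label{seccon}
We start from a system whose Galois group is a torus and multiply it by unipotent factors that have a high order pole at $\vt$. The parameters of these factors are chosen to be small and highly inseparable.

In Sections~\ref{subprod}--\ref{subenl}, $k_0\subset K$ denotes a finite extension of $k$. We write $L$ for its closure in $\Ci$ and fix a uniformizer $\varpi\in k_0$ of $L$. For $u=(u_1,\dots,u_n)$ and $\varepsilon>0$, let $\cA$ be the ring of power series in $u$ over $L$ that converge for $|u_i|\le\varepsilon$.

\subsection{Fundamental matrices in families}\label{subprod}
We say that $A\in\GL_r(K(t))$ is \emph{near the identity} if it has no pole in the disc $|t|\le1$ and $\|A-I\|<1$. The product
\[
 \Psi_A=A\,A^{(1)}A^{(2)}\cdots
\]
then converges in $\GL_r(\TT)$ to a fundamental matrix. If $A$ lies in a closed $Q$-subgroup of $\GL_r$, then so does $\Psi_A$.

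\begin{lemma}[Expansion at $\vt$]\label{product}
Let $A(u)\in\GL_r(k_0(t)[u])$. Suppose that $A(0)$ is near the identity and that the coefficients of $A(u)$ have no pole in $|t|\le1$. For small $\varepsilon$ there is $\Pi(u)\in\GL_r(\cA((z)))$ with the following properties. For all $a\in K^n$ with $|a_i|\le\varepsilon$, the matrix $A(a)$ is near the identity, $\Psi_{A(a)}\in\GL_r(\MM)$, and $\Pi(a)$ is the expansion of $\Psi_{A(a)}$ at $\vt$. Moreover,
\[
 \frac{\partial\Pi}{\partial u_i}\,\Pi^{-1}=\frac{\partial A}{\partial u_i}\,A^{-1}.
\]
\end{lemma}
\begin{proof}
By continuity, there are $R>1$, $\varepsilon>0$ and $\gamma<1$ such that $A(u)-I$ has norm at most $\gamma$ on the polydisc $|u_i|\le\varepsilon$, $|t|\le R$. Extend twisting by $u_i\mapsto u_i^q$, so that it commutes with substituting $u=a$. Then $A(u)^{(j)}-I$ has norm at most $\gamma^{q^j}$ on $|u_i|\le\varepsilon$, $|t|\le R^{q^j}$.

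Choose $J$ with $R^{q^J}\ge|\vt|$. The product of the $A(u)^{(j)}$ for $j\ge J$ converges to an invertible matrix of power series over $L$ on $|u_i|\le\varepsilon$, $|t|\le|\vt|$. Its expansion in $z$ lies in $\GL_r(\cA[[z]])$. The factors with $j<J$ lie in $\GL_r(L[u]((z)))$. Let $\Pi(u)$ be the whole product. The last formula holds because the factors with $j\ge1$ involve only $q$th powers of the $u_i$.
\end{proof}

\subsection{Inseparable specialization}
Let $\dot u=(\dot u_1,\dots,\dot u_n)$ be further variables.

\begin{lemma}[Independent parameters and derivatives]\label{special}
Let $\cV$ be a finite-dimensional $L$-subspace of $\cA[\dot u]$. There exist $e\ge1$, an $L$-derivation $\partial$ of $F=L(\varpi^{1/p^e})$, and $a_1,\dots,a_n\in k_0(\varpi^{1/p^e})$ with $|a_i|\le\varepsilon$, such that the map
\[
 \cV\longrightarrow F,\qquad g\longmapsto g(a,\partial a)
\]
is injective.
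\end{lemma}
\begin{proof}
Choose $D\ge1$ such that every nonzero $g\in\cV$ has a nonzero term of total degree at most $D$. Take $M>D(D+1)^{2n}$ and put $\omega_j=p(M+(D+1)^j)$ for $1\le j\le2n$. Give $u_i$ the weight $\omega_i$ and $\dot u_i$ the weight $\omega_{n+i}$. The monomials of degree at most $D$ then have distinct weights, and these are smaller than the weights of all other monomials. So every nonzero $g\in\cV$ has a unique term of least weight.

For a new variable $\tau$, put
\[
 \alpha_i(\tau)=\tau^{\omega_i}+\tau^{\omega_{n+i}+1}.
\]
Then $\alpha_i=\tau^{\omega_i}(1+O(\tau))$ and $\alpha_i'=\tau^{\omega_{n+i}}$, since $p$ divides every $\omega_j$. Hence $g\mapsto g(\alpha(\tau),\alpha'(\tau))$ is injective on $\cV$. Its image consists of series that converge near $0$, and it has an $L$-basis
\[
 g_j=\tau^{n_j}(1+O(\tau)),\qquad 0\le n_1<\dots<n_l.
\]

Choose $e\ge1$ with $p^e>n_l$, and put $x=\varpi^{m/p^e}$, where $m$ is prime to $p$. For large $m$ we have $|\alpha_i(x)|\le\varepsilon$ and $|g_j(x)|=|x|^{n_j}$. The numbers $|x|^{n_j}$ are distinct modulo $|L^*|$, so the $g_j(x)$ are linearly independent over $L$. The field $F=L(x)$ is purely inseparable of degree $p^e$ over $L$, and it has an $L$-derivation with $\partial x=1$. Take $a_i=\alpha_i(x)$, so that $\partial a_i=\alpha_i'(x)$.
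\end{proof}

\subsection{Enlarging the Galois group}\label{subenl}
Let $G\subseteq\GL_r$ have split radical, and let $U$ be the split unipotent normal subgroup with $G/U$ reductive. Let $G^+$ be the inverse image in $G$ of the derived group of $G/U$. Then $S=G/G^+$ is a torus with $X^*(S)=X^*(G)$. Over an algebraic closure, $G^+$ is generated by the unipotent radicals of the Borel subgroups of $G$.

Put $Q_0=\Fb(t)$. If $G$ is defined over $\Fq$, put $Q_0=Q$ instead. The group $G/U$ has a Borel subgroup over $Q_0$. In the second case this is Lang's theorem. In the first, $Q_0$ is a $C_1$ field, and over such a field connected reductive groups are quasi-split and have only trivial torsors \cite[8.6]{BS}. Let $V\subseteq G^+_{Q_0}$ be the inverse image of the unipotent radical of this Borel subgroup. It is split unipotent, so as a variety it is an affine space over $Q_0$ \cite[14.2.7]{Springer}.

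The group $G(Q_0)$ is Zariski dense in $G$, because $G/U$ is unirational \cite[18.2]{Borel} and $U$ is split. Hence
\[
 \fn=\sum_{g\in G(Q_0)}\Ad(g)\Lie V\subseteq\Lie G_{Q_0}
\]
is a $G$-stable subspace. Taking lines through the identity in $V$ and conjugating them, we obtain morphisms of $Q_0$-varieties
\begin{equation}\label{curves}
 \varphi_1,\dots,\varphi_n\colon\mathbb A^1\longrightarrow G^+,\qquad\varphi_i(0)=I,
\end{equation}
whose tangent vectors at $0$ span $\fn$.

\begin{theorem}[Enlargement]\label{enlarge}
Let $A_0\in G(K(t))$ be near the identity. Suppose that $\widetilde A_0=BA_0(B^{(1)})^{-1}$ is nonresonant for some $B\in\GL_r(K(t))$. There is $y\in G^+(K(t))$ such that $\cP(ByB^{-1})\subseteq\{\vt\}$, the matrix $A=yA_0$ is near the identity, and
\[
 \Gamma_{\Psi_A}=G^+\cdot\Gamma_{\Psi_{A_0}}.
\]
If $G$ is defined over $\Fq$, $B=I$ and $A_0\in G(k(t))$, then $y$ can be taken with entries in $\Fq(\theta^{1/p^e})(t)$ for some $e$.
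\end{theorem}
\begin{proof}
Choose $k_0$ such that $A_0$, $B$ and the curves \eqref{curves} are defined over $k_0(t)$. In the situation of the last assertion, take $k_0=k$ and $\varpi=1/\theta$.

\emph{The family.} The matrices $\varphi_i(x)^{\pm1}$ are polynomials in $x$ with constant term $I$. Replace $\varphi_i(x)$ by $\varphi_i(bx)$ for a suitable nonzero $b\in k_0[t]$. We may then assume that
\begin{equation}\label{poly}
 \varphi_i(x)^{\pm1}\quad\text{and}\quad B\varphi_i(x)^{\pm1}B^{-1}\quad\text{have entries in }k_0[t][x].
\end{equation}
The new tangent vectors $X_i=\varphi_i'(0)$ span $\fn\otimes K(t)$.

By Lemma~\ref{product}, $\Psi_{A_0}$ has an expansion at $\vt$, and this expansion lies in $G(L((z)))$. Since $\fn$ is $G$-stable, the vectors $\Xi_i=\Ad(\Psi_{A_0})^{-1}X_i$ span $\fn\otimes_{Q_0}\Ci((z))$. Fix a $Q_0$-basis $(e_j)$ of $\fn$ and an integer $\kappa\ge0$ with
\begin{equation}\label{kappa}
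 e_j\in z^{-\kappa}\sum_i\Ci[[z]]\,\Xi_i\qquad\text{for all }j.
\end{equation}
Put $\delta=\delta(\widetilde A_0)$ and $\delta'=\delta_\vt(B\Psi_{A_0})$. Choose an integer
\begin{equation}\label{N}
 N>r^2(\delta+\delta')+\kappa
\end{equation}
that also exceeds the degrees in $t$ of all entries in \eqref{poly}. Define
\[
 y(u)=\varphi_1(u_1z^{-N})\cdots\varphi_n(u_nz^{-N}),\qquad A(u)=y(u)A_0.
\]
For $a\in K^n$, the matrix $By(a)B^{-1}$ is regular and invertible on $\mathbb P^1\setminus\{\vt\}$. Thus the gauge transform
\[
 \widetilde A(a)=BA(a)(B^{(1)})^{-1}=By(a)B^{-1}\cdot\widetilde A_0
\]
is nonresonant and satisfies $\delta(\widetilde A(a))=\delta$.

\emph{Choice of the parameters.} Apply Lemma~\ref{product} to $A(u)$, and put $\Psi(u)=B\,\Pi(u)$. For $0\le d<r^2$, define a linear map $\Theta_d$ from $\bigwedge^d\gl_r$ to $\bigwedge^{d+1}\gl_r$ by
\[
 \Theta_d(w)=\sum_{i=1}^n\dot u_i\left(\frac{\partial\Psi}{\partial u_i}\,\Psi^{-1}\right)\wedge\Ad(\Psi)w .
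\]
Its matrix has entries in $\cA[\dot u]((z))$. Let $\cV$ be the $L$-span of the coefficients of the negative powers of $z$ in these entries, for all $d$. This space is finite dimensional. Choose $F$, $\partial$ and $a$ by Lemma~\ref{special}. Put $y=y(a)$, $A=A(a)$ and $\Gamma=\Gamma_{\Psi_A}\subseteq G$.

\emph{The Lie algebra.} Let $\fh=\Lie\Gamma$. We claim that $\fn\subseteq\fh\otimes Q_0$. We may assume that $d=\dim\fh<r^2$. Let $w$ generate $\bigwedge^d\fh$.

The matrix $\Psi(a)=B\Psi_A$ is a fundamental matrix of $\widetilde A(a)$ with Galois group $\Gamma$, and it lies in $\GL_r(F((z)))$. The derivation $\partial$ is $L$-linear on a finite-dimensional space, hence continuous. So the chain rule applies to the series in $\cA$, and the value of $\Theta_d(w)$ at $(a,\partial a)$ is
\[
 (\partial\Psi(a)\cdot\Psi(a)^{-1})\wedge\Ad(\Psi(a))w.
\]
By Theorem~\ref{rigidity}, the coefficients of $z^m$ in $\Theta_d(w)$ vanish at $(a,\partial a)$ for all $m<-d\delta$. The coordinates of $w$ lie in $Q\subset L[[z]]$, so these coefficients belong to $\cV$. By the choice of $a$, they vanish identically.

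We may therefore take the coefficient of $\dot u_i$ and put $u=0$. We have $\Psi(0)=B\Psi_{A_0}$, and the last formula of Lemma~\ref{product} gives
\[
 \ord_\vt\bigl(z^{-N}\Ad(B)X_i\wedge\Ad(B\Psi_{A_0})w\bigr)\ge-d\delta.
\]
Applying $\Ad(B\Psi_{A_0})^{-1}$ lowers the order by at most $(d+1)\delta'$. By \eqref{N},
\[
 \ord_\vt(\Xi_i\wedge w)\ge N-d\delta-(d+1)\delta'>\kappa.
\]
Now \eqref{kappa} gives $\ord_\vt(e_j\wedge w)>0$. The coordinates of $e_j\wedge w$ lie in $\Fb(t)$, so $e_j\wedge w=0$ by \eqref{unit}. This proves the claim.

\emph{The group.} Over an algebraic closure, the $G$-stable space $\fn$ contains the Lie algebra of the unipotent radical of every Borel subgroup. Lemma~\ref{lie} gives $G^+\subseteq\Gamma$. The matrices $A$ and $A_0$ have the same image in $S$. By continuity, so do $\Psi_A$ and $\Psi_{A_0}$. Hence their Galois groups have the same image in $S$, which gives the asserted equality. The last assertion holds because $a_i\in k_0(\varpi^{1/p^e})$.
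\end{proof}

\subsection{Systems of rank one over a curve}
Let $E/Q$ be a finite Galois extension with group $\Delta$, and put $R_E=\Res_{E/Q}\Gm\subseteq\GL(E)$. Let $O$ be the integral closure of $\Fq[t]$ in $E$. Let $\cX$ be the smooth projective curve over $\Fq$ with function field $E$, and let $\cY=\Spec O\subset\cX$. The curve $\cX_K$ may be disconnected. Put $J=\operatorname{Pic}^0_{\cX/\Fq}$. This is an abelian variety, and by Lang's theorem $\lambda\mapsto\lambda-\lambda^{(1)}$ is an isogeny of $J$ defined over $\Fq$.

An element $f\in R_E(K(t))$ is an invertible rational function on $\cX_K$. Twisting acts on $\cX(K)$ by Frobenius, and $\dv(f^{(1)})=(\dv f)^{(1)}$. The set $\Sigma\subset\cX(K)$ of points above $\vt$ is a $\Delta$-torsor, because $\vt$ is transcendental over $\Fq$. Define
\[
 \mu(f)=\sum_{\xi\in\Sigma}\Bigl(\sum_{j\in\Z}\ord_{\xi^{(j)}}f\Bigr)\xi\in\Z[\Sigma].
\]
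The map $\mu$ is a $\Delta$-equivariant homomorphism, and $\mu(g/g^{(1)})=0$ for all $g$. Each $\xi\in\Sigma$ is the only point of its Frobenius orbit above $\vt$.

For a divisor $D$ on $\cY_K$, the lattice $H^0(\cY_K,\mathcal O(D))$ is stable for the system $Y=fY^{(1)}$ if and only if $\dv f-D^{(1)}+D$ is supported on $\Sigma$. In that case
\begin{equation}\label{divisor}
 \dv f=D^{(1)}-D+\mu(f)\qquad\text{on }\cY_K.
\end{equation}

Let $\fo$ be the valuation ring of $K$, with maximal ideal $\fm$ and residue field $\Fb\subset\fo$. Let $\mathcal T$ be the localization of $\fo[t]$ at $1+\fm[t]$. The elements of $\fm\mathcal T$ have no pole in $|t|\le1$ and have norm less than $1$.

\begin{lemma}[Realization of $R_E$]\label{rankone}
There is a unit $f$ of $O\otimes_{\Fq[t]}\mathcal T$, congruent to $1$ modulo $\fm$, such that $Y=fY^{(1)}$ is a $t$-motive. Its fundamental matrix $\psi=ff^{(1)}f^{(2)}\cdots$ satisfies $\Gamma_\psi=R_E$.
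\end{lemma}
\begin{proof}
Fix $\xi\in\Sigma$ and regard it as an $\fo$-point of $\cX$. Its reduction $\xi_0\in\cX(\Fb)$ lies above $\infty$, since $|\vt|>1$. We regard $\xi_0$ as an $\fo$-point too. The line bundle $\mathcal N=\mathcal O(\xi-\xi_0)$ defines a point of $J(\fo)=J(K)$ that reduces to zero. Choose $\lambda\in J(K)$ with $\lambda-\lambda^{(1)}=[\mathcal N]$. The reduction of $\lambda$ lies in $J(\Fq)$, and after subtracting it we may assume that it is zero.

Let $\mathcal L$ be a line bundle on $\cX_\fo$ of class $\lambda$, and choose an isomorphism $\iota\colon\mathcal L^{(1)}\otimes\mathcal N\to\mathcal L$. On the special fibre, $\mathcal L$ has a nowhere vanishing section $\bar\omega$, and the rational section $1$ of $\mathcal N$ restricts to a nowhere vanishing section. After multiplying $\iota$ by a locally constant unit, we have $\iota(\bar\omega^{(1)}\otimes1)=\bar\omega$ there. As $\cY_\fo$ is affine, the restriction of $\bar\omega$ to its special fibre lifts to a section $\omega$ of $\mathcal L$ over $\cY_\fo$. Define $f$ by
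\[
 \iota(\omega^{(1)}\otimes1)=f\omega .
\]

Neither $\xi$ nor $\xi_0$ meets the special fibre of $\cY_\fo$. So $f$ is a unit on a neighbourhood of this fibre and restricts to $1$ on it. Since $\cY_\fo$ is finite over $\fo[t]$, some element of $1+\fm[t]$ vanishes on the complement of this neighbourhood. Hence $f$ is a unit of $O\otimes\mathcal T$ congruent to $1$, and $\psi$ converges in $O\otimes\TT$. With $D=\dv\omega$ we have $\dv f=D^{(1)}-D+\xi$ on $\cY_K$. Thus the system has a stable lattice, it is a $t$-motive by Lemma~\ref{lattice}, and $\mu(f)=\xi$.

Suppose that $\Gamma_\psi\ne R_E$. Then $\Gamma_\psi$ is killed by a nontrivial homomorphism $\chi\colon R_E\to R_E$ of the form $x\mapsto\prod_{\gamma\in\Delta}\gamma(x)^{n_\gamma}$. This map is constant on $Z_\psi$, so $g=\chi(\psi)$ lies in $R_E(K(t))$. Then $\chi(f)=g/g^{(1)}$, and
\[
 0=\mu(\chi(f))=\sum_\gamma n_\gamma\gamma(\xi),
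\]
a contradiction.
\end{proof}

\begin{lemma}[Systems with $\mu=0$]\label{trivial}
Let $\psi\in R_E(\LL)$ and $f=\psi/\psi^{(1)}\in R_E(K(t))$. If $f$ defines a $t$-motive and $\mu(f)=0$, then $\psi\in R_E(K(t))$.
\end{lemma}
\begin{proof}
The system has a stable lattice. Its $O$-span is again stable and is a fractional ideal of $O\otimes K$. By \eqref{divisor}, there is a divisor $D$ such that
\[
 \dv f=D^{(1)}-D+D_\infty\qquad\text{on }\cX_K,
\]
where $D_\infty$ lies above $\infty$ and is therefore defined over $\Fb$. Choose a divisor $D_0$ over $\Fb$ with the same degree as $D$ on each component. The Lang isogeny sends $[D-D_0]$ into $J(\Fb)$, so $[D-D_0]\in J(\Fb)$. Hence $D=D_1+\dv g$, with $D_1$ defined over $\Fb$.

The divisor of $fg/g^{(1)}$ is now defined over $\Fb$. Thus $fg/g^{(1)}=cf_0$, where $f_0\in R_E(\Fb(t))$ and $c$ is locally constant. By Lang's theorem $c=b^{(1)}/b$ for a locally constant $b$. Replacing $g$ by $bg$, we may assume that $c=1$. Then $g\psi$ solves $Y=f_0Y^{(1)}$.

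Use a $Q$-basis of $E$ to view solutions as vectors over $\LL$, with the maximum of the Gauss norms. The invertible matrix $f_0$ has entries in $\Fb(t)$, so it is an isometry. Every solution therefore satisfies $\|Y\|=\|Y\|^q$ and has norm $0$ or $1$. The residue field of $\LL$ is its subfield $\Fb(t)$, and the reduction $\overline Y$ of a solution $Y$ is again a solution. As $\|Y-\overline Y\|<1$, we get $Y=\overline Y$. Hence $g\psi$ is rational.
\end{proof}

\subsection{Realization of the full group}
\begin{proof}[Proof of Theorem~\ref{main}]
(i) The group $G$ is smooth and connected by Theorem~\ref{pap}. Let $S$ be the quotient torus of $G$ with $X^*(S)=X^*(G)$. A faithful representation of $S$ corresponds to a $t$-motive with Galois group $S$. Its torsor has a point over the $C_1$ field $K(t)$ \cite[8.6]{BS}. After a gauge transformation we may therefore assume that $A\in S(K(t))$, and that $\Psi\in S(\LL)$ is Zariski dense in $S_{K(t)}$.

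Let $E$ be a finite Galois extension that splits $S$. Then $X^*(S)=\Hom_Q(S,R_E)$, and
\[
 X^*(S)\longrightarrow\Z[\Sigma],\qquad\chi\longmapsto\mu(\chi(A))
\]
is $\Delta$-equivariant. Each $\chi(A)$ defines a $t$-motive by Lemma~\ref{lattice}. If $\mu(\chi(A))=0$, then $\chi(\Psi)$ is rational by Lemma~\ref{trivial}, and $\chi$ is trivial because $\Psi$ is dense. So $X^*(S)\otimes\QQ$ embeds in $\QQ[\Sigma]\simeq\QQ[\Delta]$. By semisimplicity it is also a quotient of $\QQ[\Delta]$. Thus $G$ is monogenic.

(ii) Let $T\subseteq G$ be a maximal torus defined over $Q$ \cite[18.2]{Borel}. It maps onto $S=G/G^+$. Let $E$ be a finite Galois extension that splits $T$. Rational representations of $\Delta$ are self-dual, so the rational cocharacter group of $S$ is a cyclic $\QQ[\Delta]$-module. Choose a cocharacter of $T_E$ whose image generates it. The cocharacter group of $R_E$ is $\Z[\Delta]$, so this choice defines a homomorphism $\nu\colon R_E\to T$ with
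\[
 G=G^+\cdot\nu(R_E).
\]

Embed $G$ in $\GL_r$. The representation $\nu$ has an $\Fq[t]$-lattice that is stable under the flat affine group scheme $\Res_{O/\Fq[t]}\Gm$ \cite[I.10.4]{Jantzen}. After a change of basis over $Q$, we may thus assume that $\nu$ extends to a homomorphism from this group scheme to $\GL_r$ over $\Fq[t]$.

Take $f$ and $\psi$ from Lemma~\ref{rankone}, and put $A_0=\nu(f)$. Then $A_0\equiv I$ modulo $\fm\mathcal T$, so $A_0$ is near the identity. We have $\Psi_{A_0}=\nu(\psi)$ and $\Gamma_{\Psi_{A_0}}=\nu(R_E)$. By Lemma~\ref{lattice}, there is $B$ such that $\widetilde A_0=BA_0(B^{(1)})^{-1}$ satisfies $\cP(\widetilde A_0)\subseteq\{\vt\}$. In particular, $\widetilde A_0$ is nonresonant.

Theorem~\ref{enlarge} now provides $A=yA_0$ with Galois group $G^+\cdot\nu(R_E)=G$. Its gauge transform $ByB^{-1}\widetilde A_0$ has no finite singularity other than $\vt$. By Lemma~\ref{lattice}, it defines a $t$-motive.
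\end{proof}

\section{Examples and counterexamples}\label{secex}
We illustrate the construction, and then examine the choice of parameters and the two hypotheses of Theorem~\ref{main}(ii).

\subsection{Semisimple groups}
If $G=G^+$, we can take $A_0=B=I$. The coefficient matrix is then a product of unipotent factors, and it is regular and invertible away from $\vt$, including at infinity. For $G=\SL_2$, let $x_+$ and $x_-$ be the standard upper and lower root subgroups. The tangent vectors of $x_+$, $x_-$ and $x_-(1)x_+x_-(-1)$ span $\mathfrak{sl}_2$ in every characteristic. Here $\delta=\delta'=\kappa=0$, so $N=1$ is allowed. For suitable $e$ and $a_i\in\Fq(\theta^{1/p^e})$, the matrix
\[
 A=x_+(a_1/z)\,x_-(a_2/z)\,x_-(1)\,x_+(a_3/z)\,x_-(-1)
\]
defines a $t$-motive with Galois group $\SL_2$.

\subsection{Groups with too many characters}
The groups $\Gm^2$ and $\GL_m\times\GL_n$, and the Borel subgroups of $\GL_2$, are not monogenic. They are not Galois groups of $t$-motives, although they occur in Theorem~\ref{second}. The product of $\GL_m$ with a unitary group attached to a separable quadratic extension of $Q$ does occur. Its rational character group is the sum of the trivial character and a quadratic character.

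\subsection{Omitting the arithmetic choice of parameters}
Take $G=\Ga^2$, written additively, and $A=(a_1z^{-N},a_2z^{-N})$ with small $a_i\in K$. Suppose that $a_2=c(\vt)^{p^e}a_1$, where $c\in\Fq[t]$ and $p^e\ge N$. Then $(c(t)^{p^e}a_1-a_2)z^{-N}$ is a polynomial, so it has the form $b-b^{(1)}$ with $b\in K[t]$. The Galois group is therefore contained in the line $x_2=c(t)^{p^e}x_1$. These pairs $(a_1,a_2)$ are Zariski dense in the plane. So Lemma~\ref{special} cannot be replaced by a Zariski open condition on $a$.

\subsection{Omitting the condition on the radical}\label{wound}
Let $p>2$, put $P(x_1,x_2)=x_2^p-x_1-tx_1^p$, and let $G\subset\Ga^2$ be the kernel of $P$. This form of $\Ga$ is smooth, connected and monogenic. We show that it is not the Galois group of a $t$-motive.

Suppose that it is. Torsors under $\Ga^2$ over $K(t)$ are trivial. So there is a $t$-motive given by $(\psi_1,\psi_2)\in\LL^2$, with $a_i=\psi_i-\psi_i^{(1)}\in K(t)$, whose torsor is a coset of $G$. Then $g=P(\psi_1,\psi_2)$ lies in $K(t)$, while $\psi_1\notin K(t)$.

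A stable lattice of the trivial system of rank one agrees with $K[t]$ at all points outside $\Fb$. At those points, a stable lattice for $\left(\begin{smallmatrix}1&a_i\\0&1\end{smallmatrix}\right)$ therefore has a basis $(1,0)^T$, $(b_i,1)^T$ with $b_i\in K(t)$. After replacing $\psi_i$ by $\psi_i-b_i$, we may assume that the finite poles of $a_i$ lie in $\Fb\cup\{\vt\}$.

We have $P(a_1,a_2)=g-g^{(1)}$. If $g$ had a pole in the Frobenius orbit of $\vt$, then $g-g^{(1)}$ would have at least two, by the argument of \cite[Lemma 4.1]{Feng}. Hence
\[
 P(a_1,a_2)=(a_2-\vt^{1/p}a_1)^p-za_1^p-a_1
\]
is regular at $\vt$. Suppose that $a_1$ has a pole of order $m\ge1$ there. The middle term has order $1-pm<-m$. This number is prime to $p$, so the first term cannot cancel it. Thus $a_1$ is regular at $\vt$, and $ca_1$ is a polynomial for some nonzero $c\in\Fq[t]$. Writing $ca_1=b-b^{(1)}$ with $b\in K[t]$, we get $c\psi_1-b\in Q$. This contradicts $\psi_1\notin K(t)$.

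\section{A construction over a rational function field}\label{secrat}
For groups defined over $\Fq$, we now replace Lemma~\ref{rankone} by an explicit system with several singularities. It realizes every torus and has coefficients in $k(t)$.

\begin{proof}[Proof of Theorem~\ref{second}]
Let $T$ be a maximal torus of $G$ defined over $\Fq$ and split by $\mathbb F_{q^l}$. Put $R=\Res_{\mathbb F_{q^l}/\Fq}\Gm$, and choose a surjection $\nu\colon R^m\to T$ over $\Fq$. Let $c\ne0$ generate $\mathbb F_{q^l}$ over $\Fq$. For $1\le i\le m$, put $n_i=ip+1$ and
\[
 f_i=1-c\otimes t\theta^{-n_i}\in\bigl(\mathbb F_{q^l}\otimes_{\Fq}k(t)\bigr)^*=R(k(t)).
\]
The matrix $A_0=\nu(f_1,\dots,f_m)\in T(k(t))$ is near the identity. Its finite singularities have absolute values among the $|\theta|^{n_i}$. No $n_i$ is a power of $q$, so $A_0$ is nonresonant.

Put $\psi_i=f_if_i^{(1)}f_i^{(2)}\cdots$. Over $K$ the torus $R$ splits, with coordinates indexed by the $\Fq$-embeddings $\gamma\colon\mathbb F_{q^l}\to K$. The coordinates of $\psi_i$ are the entire functions
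\[
 \psi_{i,\gamma}=\prod_{j\ge0}\bigl(1-\gamma(c)\,t\,\theta^{-n_iq^j}\bigr).
\]
Their zero sets are infinite and pairwise disjoint. Hence no nontrivial monomial in the $\psi_{i,\gamma}$ is a rational function. No nontrivial character of $R^m$ can then vanish on the Galois group of $(\psi_1,\dots,\psi_m)$, so this group is $R^m_Q$. It follows that $\Gamma_{\Psi_{A_0}}=T_Q$.

Apply Theorem~\ref{enlarge} with $B=I$. We obtain $A\in G(\Fq(s,t))$, with $s=\theta^{1/p^e}$, such that $\Psi=\Psi_A\in G(\LL)$ has Galois group $G^+\cdot T_Q=G_Q$. On $\mathcal F=\Fq(s,t)$ the twist is $\phi_q$.

The fields $\mathcal F$ and $\LL$ have the same field of constants $Q$. By \cite[Theorem 2.5]{Maier}, the ring $\mathcal R=\mathcal F[\Psi,\det\Psi^{-1}]$ is therefore a \PV{} ring. Since $\Psi$ is Zariski dense in $G_{K(t)}$, evaluation at $\Psi$ identifies $\mathcal R$ with the coordinate ring $\mathcal F[G]$. Let $Q'$ be a $Q$-algebra. Every $g\in G(Q')$ defines a difference automorphism $\Psi\mapsto\Psi g$ of $\mathcal R\otimes_QQ'$ over $\mathcal F\otimes_QQ'$. Conversely, any such automorphism sends $\Psi$ to $\Psi g$ for a constant matrix $g\in\GL_r(Q')$. Both $\Psi$ and $\Psi g$ lie in $G$, so $g\in G(Q')$. The Galois group scheme is thus $G_Q$.
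\end{proof}

\end{document}
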